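# Local intersection forms in the Hecke category from a linear relation among coroots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias, Rogel and Tubbenhauer proved that the "recursible" local intersection forms of Soergel bimodules are, up to sign, ratios of two-colored quantum numbers. We give a short direct proof. Moving one linear polynomial across a Bott–Samelson bimodule yields a relation among three coroots, and the local intersection form is one of its coefficients. No idempotent is computed, and there is no recursion on intersection forms. The argument extends to every Bruhat cover. We also give a short proof of their recursion for partial traces.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with simple roots $\alpha_s$, simple coroots $\alpha_s^\vee$ and indecomposable Soergel bimodules $B_w$. Suppose that $ys<y<x<xs$ and $\ell(y)=\ell(x)-1$. Then $B_y$ occurs once in $B_xB_s$. There are normalized maps $q\colon B_y\to B_xB_s$ and $p\colon B_xB_s\to B_y$, recalled in §2. The *local intersection form* is the scalar $L(x,s,y)$ defined by
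$$pq=L(x,s,y)\,\mathrm{id}_{B_y}.$$
The idempotent projecting to $B_y$ is $L(x,s,y)^{-1}qp$.

Following [ERT], call $(x,s,y,t)$, with $s,t\in S$, *recursible* if $y<x<xs$, $x=yt$, and $B_y$ is a summand of $B_xB_s$. By (S3) below, this means exactly that
$$ys<y<yt=x<xs .$$
The two-colored quantum numbers are given by $[0]_{s,t}=0$, $[1]_{s,t}=1$, $[2]_{s,t}=-\alpha_s^\vee(\alpha_t)$ and
$$[n+1]_{s,t}=[2]_{s,t}[n]_{t,s}-[n-1]_{s,t}.$$
The main theorem that we reprove is the following closed formula.

**Theorem 1** (Elias–Rogel–Tubbenhauer [ERT, §4.5]). *Let $(x,s,y,t)$ be recursible. Let $v$ be the minimal element of the coset $x\langle s,t\rangle$, and write $x=vx'$, $y=vy'$ and $n=\ell(x')$. Then $(x',s,y',t)$ is recursible, and*
$$L(x,s,y)=L(x',s,y')=-\frac{[n]_{s,t}}{[n-1]_{t,s}} .$$

**Previous work.** The dihedral case is Elias's description of the indecomposables by two-colored Jones–Wenzl projectors [E]. Elias and Libedinsky treated universal Coxeter groups [EL]. In related work, He and Williamson compute certain entries of intersection forms of Bott–Samelson bimodules in the nil Hecke ring [HW].

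The only proof of Theorem 1 for general $W$ that I know is that of [ERT]. It has four parts:

1. a formula for the idempotent of $B_x$ inside $B_yB_t$, with terms for all lower summands and their multiplicities;
2. a theorem that generalized trivalent vertices slide past arbitrary maps of degree one;
3. a diagrammatic case analysis showing that at most one lower summand contributes;
4. the solution of the resulting continued-fraction recursion.

**What is new.** The proof in §3 uses none of these four parts. We apply $p$ to the polynomial forcing relation and obtain an expansion of $\alpha_s^\vee$ in the inversion coroots of $x$. All but two coefficients vanish, for reasons of support or of degree. What remains is
$$\alpha_s^\vee=L(x,s,y)\,\alpha_t^\vee+M\big([n]_{s,t}\,\alpha_t^\vee+[n-1]_{t,s}\,\alpha_s^\vee\big)$$
for some scalar $M$. Comparing coefficients proves the theorem.

The last two sections are independent supplements. Section 4 extends the formula to all Bruhat covers, recursible or not. Section 5 reproves the other main computation of [ERT], the recursion for partial traces. We do not revisit the applications to asymptotic Hecke categories in [ERT, §5]. From [ERT] we use only definitions and standing hypotheses.

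**Borrowed ideas.** Equation (2) below is the standard forcing, or Chevalley, formula. Elias and Williamson use it to factor the Lefschetz operator [EW]. They also study local intersection forms by evaluating maps on a vector of lowest degree. The change of realization at the end of §3 is in the spirit of Libedinsky [L].

## 2. Setting and definitions

Let $V$ be a realization of $W$ over $\Bbbk=\mathbb R$ or $\mathbb C$, so that $s(\lambda)=\lambda-\alpha_s^\vee(\lambda)\alpha_s$. Put $R=\mathrm{Sym}(V)$, with $V$ in degree $2$, and set
$$\partial_sf=\frac{f-sf}{\alpha_s},\qquad B_s=R\otimes_{R^s}R(1).$$
For a word $\underline u=(s_1,\dots,s_N)$, let $B_{\underline u}=B_{s_1}\cdots B_{s_N}$, where juxtaposition means $\otimes_R$. Its lowest degree is $-N$, and this component is spanned by the *1-tensor* $c=1\otimes\cdots\otimes1$. A *subproduct* of $\underline u$ is the product in $W$ of a subword.

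As in [ERT], we assume that Soergel's categorification theorem, his Hom formula [S] and Soergel's conjecture hold for $V$. The conjecture is proved in [EW] for a real realization of every Coxeter system. We use only the following standard consequences.

* **(S1)** Every $B_{\underline u}$ is a finite direct sum of shifts of the $B_w$. For each reduced word $\underline w$ of $w$, the bimodule $B_w$ is a summand of $B_{\underline w}$ containing $c$.
* **(S2)** There is no nonzero map $B_u\to B_w$ of negative degree. In degree $0$ there is none if $u\neq w$, and there are only scalars if $u=w$.
* **(S3)** If $xs>x$, then $B_xB_s\cong B_{xs}\oplus\bigoplus_{us<u<x}B_u^{\oplus\mu(u,x)}$, where $\mu(u,x)=1$ if $\ell(u)=\ell(x)-1$.
* **(S4)** $W$ acts faithfully on $V$.

To see (S4), localize: the rank of $\mathrm{Hom}(B_{\underline u},R)$ is the number of subwords acting trivially on $V$. By the Hom formula it is also the number of subwords with product $1$.

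Fix a nonzero $c_w\in B_w$ of degree $-\ell(w)$, with $c_s=1\otimes1$. By (S1), for each reduced word $\underline w$ we can choose maps of degree zero
$$\iota\colon B_w\to B_{\underline w},\qquad \pi\colon B_{\underline w}\to B_w,\qquad \iota(c_w)=c,\quad \pi(c)=c_w .$$

The one-color generators are
$$\begin{aligned}
\epsilon&\colon B_s\to R, & f\otimes g&\mapsto fg,\\
\eta&\colon R\to B_s, & 1&\mapsto\tfrac12(\alpha_s\otimes1+1\otimes\alpha_s),\\
\Delta_s&\colon B_s\to B_sB_s, & f\otimes g&\mapsto f\otimes1\otimes g,\\
\nabla_s&\colon B_sB_s\to B_s, & f\otimes g\otimes h&\mapsto f\otimes(\partial_sg)h .
\end{aligned}$$

Now let $ys<y<x<xs$ with $\ell(y)=\ell(x)-1$. Take a reduced word $\underline x=(s_1,\dots,s_N)$ for $x$, and let $\underline x^k$ be this word with its $k$-th letter deleted. Write $\epsilon_k\colon B_{\underline x}\to B_{\underline x^k}$ and $\eta_k\colon B_{\underline x^k}\to B_{\underline x}$ for $\epsilon$ and $\eta$ in position $k$. Let $j$ be the index for which $\underline x^j$ expresses $y$, and set
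$$\phi=\pi\epsilon_j\iota\colon B_x\to B_y,\qquad \psi=\pi\eta_j\iota\colon B_y\to B_x .$$
Using a reduced word for $y$ that ends in $s$, set
$$\Delta=(\pi\otimes1)(1\otimes\Delta_s)\iota\colon B_y\to B_yB_s,\qquad \nabla=\pi(1\otimes\nabla_s)(\iota\otimes1)\colon B_yB_s\to B_y .$$
These are the dots and trivalent vertices of [ERT, §§4.1–4.2]. The degree-zero maps defining $L(x,s,y)$ in [ERT, §4.4] are
$$p=\nabla(\phi\otimes1),\qquad q=(\psi\otimes1)\Delta .$$
Directly from the definitions, for $f\in R$,
$$\phi(c_x)=c_y,\qquad \psi(c_y)=\pi\eta_j(c),\qquad \Delta(c_y)=c_y\otimes c_s,\qquad \nabla(c_yf\otimes c_s)=c_y\,\partial_sf. \tag{1}$$

In the recursible case one takes $\underline x$ to end in $t$, so that $j=N$, as in [ERT, §4.5]. The choice of such a word is immaterial. Indeed, $\phi$ and $\psi$ are then $1\otimes\epsilon$ and $1\otimes\eta$ composed with degree-zero maps $B_x\rightleftarrows B_yB_t$ that match $c_x$ with $c_y\otimes c_t$. These maps are unique by (S2) and (S3).

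## 3. Proof of Theorem 1

We first recall a standard fact about supports. Let $R_w$ be $R$ with its right action twisted by $w$.

**Lemma.** *There is a bimodule map $\theta\colon B_w\to R_w$ with $\theta(c_w)=1$. If $w$ is not a subproduct of $\underline u$, then $\theta g=0$ for every bimodule map $g\colon B_{\underline u}\to B_w$.*

*Proof.* Ignoring shifts, there is an exact sequence $0\to R\xrightarrow{\eta}B_s\to R_s\to0$ in which $1\otimes1\mapsto1$. Tensoring the surjections along a reduced word for $w$ and composing with $\iota$ gives $\theta$. Tensoring the sequences along $\underline u$ filters $B_{\underline u}$ by bimodules $R_z$, with $z$ a subproduct of $\underline u$. By (S4), $\mathrm{Hom}(R_z,R_w)=0$ for $z\ne w$. ∎

Steps 1 and 2 apply to any $x,s,y,\underline x$ as in §2. Write $L=L(x,s,y)$.

### Step 1: a relation among coroots

For $1\le k\le N$ put
$$\beta_k^\vee=\alpha_{s_k}^\vee\circ s_{k+1}\cdots s_N\in V^*,\qquad b_k=\pi\eta_k(c)\in B_x .$$
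For $\lambda\in V$ we have $1\otimes\lambda=s(\lambda)\otimes1+\alpha_s^\vee(\lambda)\eta(1)$ in $B_s$, as one checks on $\alpha_s$ and on $s$-invariants. Use this to move $\lambda$ from right to left through the $N$ factors of $c\in B_{\underline x}$, and then apply $\pi$. The result is
$$c_x\lambda=x(\lambda)\,c_x+\sum_{k=1}^N\beta_k^\vee(\lambda)\,b_k . \tag{2}$$

If $b\in B_x$ has degree $2-N$, then $p(b\otimes c_s)$ has degree $-\ell(y)$. So we can define a linear functional $F$ on such elements by
$$p(b\otimes c_s)=F(b)\,c_y .$$
By (1),
$$F(c_x\lambda)=\alpha_s^\vee(\lambda),\qquad F(\lambda c_x)=0,\qquad F(b_j)=L,$$
the last because $q(c_y)=b_j\otimes c_s$. Applying $F$ to (2) gives
$$\alpha_s^\vee=\sum_{k=1}^NF(b_k)\,\beta_k^\vee . \tag{3}$$

### Step 2: two reasons for a coefficient to vanish

**(a) Support.** *If $y$ is not a subproduct of the word $\underline x^ks$, then $F(b_k)=0$.*

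The map $p(\pi\eta_k\otimes1)\colon B_{\underline x^ks}\to B_y$ sends $c$ to $F(b_k)c_y$. Apply $\theta$ and the Lemma.

**(b) Degree.** *If $\underline x^k$ is not reduced, then $b_k=0$.*

Decompose $B_{\underline x^k}$ as in (S1). Since $c$ spans the lowest-degree component, it lies in a single summand, a shift of some $B_w$, and corresponds there to a multiple of $c_w$. By the Lemma, applied to the projection onto this summand, $w$ is a subproduct of $\underline x^k$. That word is not reduced, so $\ell(w)\le N-2$.

The restriction of $\pi\eta_k$ to the summand is a map $B_w\to B_x$ taking degree $-\ell(w)$ to degree $2-N$. It therefore has degree at most $0$, and it vanishes by (S2).

### Step 3: reading off the coefficient

Let $(x,s,y,t)$ be recursible. Since $\ell(vu)=\ell(v)+\ell(u)$ for $u\in\langle s,t\rangle$, we have $y's<y'<y't=x'<x's$. So $(x',s,y',t)$ is recursible, and $x'$ is given by the alternating word $(\dots,s,t)$ of length $n\ge2$.

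Take for $\underline x$ a reduced word for $v$, of length $h$, followed by this alternating word. Then $j=N=h+n$.

* If $k\le h$, every subproduct of $\underline x^ks$ lies in a coset $u\langle s,t\rangle$ with $\ell(u)<\ell(v)$. By minimality of $v$, none of them equals $y$. So $F(b_k)=0$ by (a).
* If $h+1<k<N$, then $\underline x^k$ has two equal adjacent letters. So $F(b_k)=0$ by (b).

The two remaining coroots in (3) are
$$\beta_N^\vee=\alpha_t^\vee,\qquad \beta_{h+1}^\vee=[n]_{s,t}\,\alpha_t^\vee+[n-1]_{t,s}\,\alpha_s^\vee .$$
The second is the usual formula for dihedral coroots. It is trivial for $n=1$, and it propagates because, by the definition of the quantum numbers,
$$\big([n]_{t,s}\alpha_s^\vee+[n-1]_{s,t}\alpha_t^\vee\big)\circ t=[n+1]_{s,t}\alpha_t^\vee+[n]_{t,s}\alpha_s^\vee .$$
With $M=F(b_{h+1})$, relation (3) now reads
$$\alpha_s^\vee=L\,\alpha_t^\vee+M\big([n]_{s,t}\,\alpha_t^\vee+[n-1]_{t,s}\,\alpha_s^\vee\big). \tag{4}$$

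If $\alpha_s^\vee$ and $\alpha_t^\vee$ are linearly independent, then $M[n-1]_{t,s}=1$ and $L=-M[n]_{s,t}$. Hence $[n-1]_{t,s}\ne0$ and
$$L=-\frac{[n]_{s,t}}{[n-1]_{t,s}}.$$
The same computation with $v=1$ gives this value for $L(x',s,y')$.

This finishes the proof whenever the two coroots are independent, as they always are in the realization of [EW]. One degenerate case remains.

### Proportional coroots

Enlarge $V$ to $V'=V\oplus\Bbbk\omega$, where $\alpha_s^\vee(\omega)=1$ and the other simple coroots vanish on $\omega$. On $V'$ the two coroots are independent, so it suffices to show that (3) holds on $V'$ with the same scalars $F(b_k)$.

The group $W$ acts on $V'$. Indeed, let $r\ne r'$ in $S$ with $rr'$ of finite order. Their $2\times2$ Cartan matrix is invertible, since otherwise $rr'$ would act on $V$ unipotently, hence trivially, against (S4). So $V'$ is the sum of $V$ and a subspace fixed by $r$ and $r'$, and the braid relation persists.

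Let $R'=\mathrm{Sym}(V')$. The elements $1,\alpha_r$ form a basis of both $R$ and $R'$ over their $r$-invariants. Thus $B_{\underline u}\otimes_RR'$ is the Bott–Samelson bimodule for $V'$.

For any map $g$ between Bott–Samelson bimodules for $V$, the extension $g\otimes1$ is left $R'$-linear. To see this, pass to the fraction field of $R'$ on the right. The filtration in the Lemma splits into pieces labeled by $z\in W$, on which left multiplication by $f\in R'$ is right multiplication by $z^{-1}(f)$. By (S4), a map that is left $R$-linear and right $R'$-linear preserves the labels, so it is left $R'$-linear.

Hence all the summands and maps of §2 extend to $R'$, and Step 1 applies verbatim to $\lambda\in V'$. This completes the proof of Theorem 1. ∎

## 4. All Bruhat covers

Let $ys<y<x<xs$ with $\ell(y)=\ell(x)-1$, and do not assume recursibility. A Bruhat interval of length two has exactly two middle elements [BB, Lemma 2.7.3]. Let $\tilde y$ be the middle element of $[ys,x]$ other than $y$.

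**Theorem 2.** *Let $\underline x$ be any reduced word for $x$, and let $\underline x^j$ and $\underline x^i$ express $y$ and $\tilde y$. Then*
$$\alpha_s^\vee-L(x,s,y)\,\beta_j^\vee\in\Bbbk\,\beta_i^\vee .$$

*Proof.* Suppose $F(b_k)\ne0$. By Step 2(b), $\underline x^k$ is a reduced word for an element $u$ covered by $x$. By Step 2(a), $y\le u$ or $ys\le u$. In both cases $ys<u<x$, so $u\in\{y,\tilde y\}$. Deleting different letters of a reduced word gives different elements, so $k\in\{i,j\}$. Now use (3). ∎

This determines $L(x,s,y)$ whenever $\beta_i^\vee$ and $\beta_j^\vee$ are independent. They always are in the realization of [EW], where they are distinct positive coroots.

**Example.** In type $A_3$ take $x=s_2s_1s_3s_2$, $y=s_2s_1s_2$ and $s=s_1$. This is the non-recursible example of [ERT, §4.6]. Here $\tilde y=s_1s_3s_2$, and
$$\beta_j^\vee=\alpha_2^\vee+\alpha_3^\vee,\qquad \beta_i^\vee=\alpha_1^\vee+\alpha_2^\vee+\alpha_3^\vee .$$
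Since $\alpha_1^\vee=\beta_i^\vee-\beta_j^\vee$, we get $L=-1$, the value stated there.

## 5. The recursion for partial traces

Let $x_0=d$ and $x_k=x_{k-1}t_k>x_{k-1}$ with $t_k\in S$. Realize $B_{x_k}$ as the image of the degree-zero idempotent $e_k$ of $B_{x_{k-1}}B_{t_k}$ given by (S3), with $c_{x_k}=c_{x_{k-1}}\otimes c_{t_k}$. Identify $\mathrm{End}(B_{x_k})$ with $e_k\mathrm{End}(B_{x_{k-1}}B_{t_k})e_k$.

In this section the one-color generators act on the last tensor factors, and polynomials act by right multiplication. The *partial trace* is
$$\mathrm{tr}\colon\mathrm{End}(B_{x_k})\to\mathrm{End}(B_{x_{k-1}}),\qquad \mathrm{tr}(g)=\epsilon\nabla_{t_k}\,(g\otimes1)\,\Delta_{t_k}\eta .$$
Let $\mathrm{tr}^k$ be its $k$-fold iterate, with values in $\mathrm{End}(B_d)$. Put
$$E_k=e_k\eta\epsilon e_k\in\mathrm{End}(B_{x_k}),\qquad D_k=\epsilon e_k\eta\in\mathrm{End}(B_{x_{k-1}}).$$
The three families of diagrams in [ERT, §4.9] are
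$$C_{k,a}(f)=\mathrm{tr}^k(E_k^af),\qquad A_k(f)=C_{k,0}(f),\qquad B_{k,a}(f)=\mathrm{tr}^{k-1}(D_k^af),$$
with $C_{0,0}(f)=\mathrm{id}\cdot f$.

Assume that the chain is *linear*: for each $k\ge1$, the bimodule $B_{x_k}B_{t_{k+1}}$ is either $B_{x_{k+1}}$ or $B_{x_{k+1}}\oplus B_{x_{k-1}}$. For a given $k$, put $\kappa=0$ in the first case and $\kappa=-1/L(x_k,t_{k+1},x_{k-1})$ in the second. Theorem 1 computes $\kappa$.

**Theorem 3** ([ERT, §4.9]). *Let $k\ge1$, $a\ge0$, $s=t_{k+1}$ and $\alpha=\alpha_s$. With the convention $0^0=1$,*
$$C_{k+1,a}(f)=\sum_{i=0}^{a}\binom{a+1}{i}\kappa^iC_{k,i}(\alpha^{a-i}f)-\kappa^aC_{k,a}(sf)+\kappa^{a+1}C_{k,a+1}(\partial_sf).$$
*For $k=0$ the same formula holds with $\kappa=0$, modulo maps factoring through the $B_u$ with $u<d$.*

The last coefficient is printed as $(-L)^{a+1}$ in the statement in [ERT]. Their proof gives $(-L)^{-(a+1)}$, as here.

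Our proof uses induction from $(R,R^s)$-bimodules. This is the viewpoint of singular Soergel bimodules [W], which is also discussed in [ERT, §4.1].

*Proof.* Write $e,E,D$ for $e_{k+1},E_{k+1},D_{k+1}$. Call an endomorphism of $B_{x_k}B_s=B_{x_k}\otimes_{R^s}R(1)$ *induced* if it has the form $g=g_0\otimes1$, with $g_0$ an $(R,R^s)$-linear map. For induced $g$ and $b\in B_{x_k}$, the formulas of §2 give
$$\mathrm{tr}(gf)(b)=\tfrac12\big(g_0(b\alpha)+g_0(b)\alpha\big)\partial_sf=(\epsilon g\eta)(b)\,\partial_sf . \tag{5}$$

The idempotent $e$ is induced. Indeed, write $e(b\otimes1)=g_0(b)\otimes1+g_1(b)\otimes\alpha$. Then $g_1\otimes1$ is an endomorphism of $B_{x_k}B_s$ of degree $-2$, so it is zero by (S2) and (S3). The map $\eta\epsilon-\alpha/2$ is also induced, as it sends $b\otimes f$ to $\frac12b\alpha\otimes f$.

Hence $E=H+\alpha/2$ in $\mathrm{End}(B_{x_{k+1}})$, with $H$ induced. Regard $E^af=(H+\alpha/2)^af$ as a polynomial in $H$. Applying $\partial_s$ to its coefficients gives $P(E)$, where
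$$P(X)=\frac{X^af-(X-\alpha)^a\,sf}{\alpha}\in R[X].$$
Since $\epsilon E^i\eta=D^{i+1}$ for $i\ge0$, with $E^0=e$, equation (5) yields
$$\mathrm{tr}(E^af)=D\,P(D). \tag{6}$$

It remains to compute $D$. By (S3), $D=\alpha-\epsilon(1-e)\eta$ is congruent to $\alpha$ modulo maps factoring through the $B_u$ with $u<x_k$. Together with (6), this settles $k=0$. For $k\ge1$ we claim that
$$D=\alpha+\kappa E_k . \tag{7}$$

This is clear if $e=1$. Otherwise take $x=x_k$ and $y=x_{k-1}$ in §2, so that $\psi\phi=E_k$ and $\phi\psi=D_k$. The degree-zero maps $\nabla\eta$ and $\epsilon\Delta$ fix $c_y$ by (1), so both are the identity. Thus $p\eta=\phi$ and $\epsilon q=\psi$.

The congruence above, applied to $D_k$, and the Lemma give $\theta(D_kc_y)=\theta(c_y\alpha_{t_k})\ne0$. So $p$ and $q$ are nonzero. By (S2) they are multiples of the projection and inclusion of the summand $B_y$. Therefore $L\ne0$ and $e=1-L^{-1}qp$, and hence $D=\alpha-L^{-1}\psi\phi$. This is (7).

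Put $K=\kappa E_k$ and substitute (7) into (6). By the binomial theorem,
$$\mathrm{tr}(E^af)=\sum_{i=0}^a\binom{a+1}{i}K^i\alpha^{a-i}f-K^a\,sf+K^{a+1}\partial_sf .$$
Applying $\mathrm{tr}^k$ finishes the proof. ∎

The first form of the recursion in [ERT, §4.9], which passes through the $B_{k,a}$, follows in the same way. Expand (6) and the $a$-th power of (7) separately, and apply $\mathrm{tr}^k$.
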